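\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Samp}{\mathrm{Samp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Online Apportionment with Exact Lotteries\\ and Constant Expected Deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When seats are apportioned repeatedly, each election should be decided by a good lottery, and the rounding errors of successive elections should cancel. Cembrano, Correa, Griesbach, and Verdugo showed that an adaptive adversary can force a cumulative error linear in the number of parties, and asked what is possible against an oblivious adversary. We show that against such an adversary both goals can be met at once.

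We give an online method in which the outcome of every election has exactly the distribution of Sampford's lottery, so that every election satisfies all the axioms of that lottery. Yet, at every time, the expected gap between the seats of a party and its cumulative share is at most an absolute constant, whatever the number of parties and elections. The gap has nearly exponential tails. Any $m$ consecutive elections can even be made independent, at the optimal cost of a factor $\sqrt m$. The same bounds hold for online dependent rounding with exact marginals when each outcome must be a base of an arbitrary matroid, which may change at every step.

Both results come from a rule for choosing signs that exactly preserves a product distribution of hidden offsets. We determine how light the tails of such a distribution can be: the threshold is the convergence of a logarithmic integral. In particular, Gaussian and exponential tails are impossible.
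\end{abstract}

\section{Introduction}

In \emph{proportional apportionment}, a fixed number of indivisible seats is divided among $n$ parties with fractional entitlements. After each party receives the integer part of its entitlement, it remains to choose the parties that are rounded up. A lottery can do this without bias~\cite{Gri04}, but unbiased lotteries differ greatly in how they treat groups of parties. Correa et al.~\cite{CGSTV24} showed that natural lotteries can hurt a coalition whose members all gain votes, and they proposed the lottery of Sampford~\cite{Sam67} as a remedy. Aziz, Mackenzie, and Suzuki~\cite{AMS26} proved that it satisfies \emph{threshold monotonicity}: the seat total of a coalition increases stochastically when its members gain and everyone else loses. It is also negatively associated~\cite{BJ12}, and hence obeys Chernoff bounds. These are all properties of the joint distribution of the outcome, and none follows from the marginals.

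Cembrano, Correa, Griesbach, and Verdugo~\cite{CCGV25} studied a different requirement. Elections arrive online, and the total number of seats of each party should stay close to its total entitlement. They proved that the best deviation of a deterministic method is $(n-1)/2$, and that for $n\ge4$ not even a randomized method can always respect the cumulative quotas. They left open what randomization achieves against an \emph{oblivious} adversary, who fixes all votes without seeing the outcomes.

The two requirements pull in opposite directions. If Sampford's lottery is run independently $T$ times, the errors can grow like $\sqrt T$. If a method corrects past errors, then correlations among those errors affect the current outcome. For example, suppose that parties $1$ and $2$ compete for one seat. In the next step, party $1$ competes with party $3$ for a seat, and party $2$ with party $4$ for another. A rule that favors whoever is behind tends to give a seat to exactly one of parties $1$ and $2$, so it correlates two unrelated contests.

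The same effect obstructs online rounding under side constraints. There, the choices available later in an election depend on the choices made earlier in it. If the earlier choices reveal the state of the method, the constraints themselves act as an adaptive adversary.

\subsection{Our Contribution}

We show that past errors can be corrected while the choices within each election remain exactly independent and fair.

\paragraph{Stationary offsets.}
Our methods give each party hidden real offsets, drawn independently from a distribution $\nu$. When two parties compete, the winner's offset rises by $1/2$ and the loser's falls by $1/2$. In Section~\ref{sec:offsets} we construct $\nu$, and a rule for choosing the winner, so that the offsets are again independent with distribution $\nu$ afterwards. Such a $\nu$ can have tails $e^{-\Omega(\omega(r))}$ if and only if $\int_1^\infty\omega(r)r^{-2}\,dr<\infty$ (Theorem~\ref{thm:offsets}).

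\paragraph{Exact lotteries with constant expected deviation.}
Our main result is Theorem~\ref{thm:sampford} in Section~\ref{sec:lotteries}. There is an online method whose outcome in each election is distributed exactly as in Sampford's lottery. At every time, each party has expected deviation $O(1)$, and each coalition of $k$ parties has expected deviation $O(\sqrt k)$. The constants are absolute. One can also require any $m$ consecutive elections to be independent; the bounds then grow by a factor $\sqrt m$, which is optimal. The same holds for the maximum-entropy lottery, and for seats whose values vary across parties and elections.

\paragraph{Consequences in online dependent rounding.}
In Section~\ref{sec:rounding}, each step presents an arbitrary matroid and a point of its base polytope. We round these points online to bases, with exact marginals and the same deviation bounds (Theorem~\ref{thm:matroid}). The statement fails for the intersection of two matroids, even offline.

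\subsection{Further Related Work}

Elections between two equally entitled parties form the edge orientation case of the \emph{carpool problem} of Fagin and Williams~\cite{FW83}. Ajtai et al.~\cite{AANRSW98} reduced general carpools to this case. Their arguments also show that an oblivious adversary can force a maximum deviation of $\Omega((\log T)^{1/3})$ over $T$ steps when $n$ is large. In online vector balancing, following Alweiss, Liu, and Sawhney~\cite{ALS21}, Kulkarni, Reis, and Rothvoss~\cite{KRR24} obtained $O(1)$-subgaussian prefix sums, and Aden-Ali~\cite{AA26} did so in linear time. Lei~\cite{Lei26} recently proved the optimal bound $O((\log T)^{1/3})$ for edge orientation.

If one asks only for correct marginals and imposes no side constraints, these results and the standard reduction already give constant expected deviation, with lighter tails than ours. We do not improve on that case. However, they do not control the joint distribution of the signs, and they require each vector to be fixed independently of the algorithm's own coins. They therefore do not yield either of our two rounding theorems. To our knowledge, no bound independent of $n$ and $T$ was known in either setting.

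The idea of writing the cumulative error as the displacement of a hidden stationary walk is taken from Liu, Sah, and Sawhney~\cite{LSS22}. Their walk is Gaussian, and a parity obstruction forces it to use steps other than $\pm1$. Aden-Ali~\cite{AA26} obtains true signs by coupling three such walks, and Altschuler and Tikhomirov~\cite{AT26} apply this coupling to product measures. The three walks are correlated with one another, so their joint state need not be independent across coordinates. We instead remove the parity obstruction for a single walk, using a classical construction of Ingham~\cite{Ing34}.

Merging two bases by successive exchanges is the swap rounding of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ10}, and rounding by repeated halving goes back to Lov\'asz, Spencer, and Vesztergombi~\cite{LSV86}. Naor, Srinivasan, and Wajc~\cite{NSW25} study online dependent rounding of a single stream of numbers and of bipartite matchings.

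\section{Instances, Lotteries, and Sweeps}\label{sec:prelims}

We follow the notation of~\cite{CCGV25}. In step $t\in\NN$, the parties $[n]$ receive votes $v^t\in[0,1)^n$ with integer sum $H^t$. We also allow \emph{seat values} $w^t\in[-1,1]^n$, revealed together with $v^t$. The adversary is oblivious, so the sequence $(v^t,w^t)_{t\in\NN}$ is an arbitrary deterministic \emph{instance}.

An \emph{online method} chooses a set $X^t\subseteq\{i:v^t_i>0\}$ of size $H^t$, using the first $t$ steps of the instance and its private randomness. Let $a^t\in\{0,1\}^n$ be the indicator vector of $X^t$; we identify sets with their indicator vectors. The method is \emph{ex-ante proportional} if $\EE[a^t]=v^t$ for all $t$. Its \emph{deviation} $D^t\in\RR^n$ is given by
\[
D^t_i=\sum_{k=1}^t w^k_i\,(a^k_i-v^k_i).
\]
When all values equal $1$, this is the number of seats of party $i$ minus its cumulative share.

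A \emph{gauge} is a nondecreasing function $\omega\colon[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, the ratio $\omega(r)/r$ is nonincreasing, and $\omega(r)/\ln r\to\infty$. Every gauge is subadditive and satisfies $\omega(r/K)\ge\omega(r)/K$ for $K\ge1$. Our bounds use the gauge
\[
\omega_*(r)=\frac{r}{\ln^2(e^2+r)}.
\]
They take the following form, where $C,c>0$ are absolute constants and $m\in\NN$ is a parameter:
\begin{equation}\label{eq:tail}
\PP\big[\,|\langle\theta,D^t\rangle|>r\sqrt m\,\big]\le C e^{-c\,\omega_*(r)}
\qquad\text{for all } t\in\NN,\ r\ge0,\ \|\theta\|_2\le1.
\end{equation}

\paragraph{Lotteries.}
Let $v\in[0,1)^n$ have sum $H\in\NN$. \emph{Sampford's lottery} $\Samp(v)$ selects a set $S$ of size $H$ with probability proportional to
\begin{equation}\label{eq:lottery}
\Big(\sum_{i\in S}\beta_i\Big)\prod_{j\in S}\lambda_j,
\end{equation}
where $\beta_i=1-v_i$ and $\lambda_j=v_j/(1-v_j)$. It selects party $i$ with probability exactly $v_i$~\cite{Sam67}. The maximum-entropy lottery with marginals $v$ also has the form~\eqref{eq:lottery}, with constant $\beta$~\cite{CDL94}. If $H=0$, both lotteries select the empty set.

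\paragraph{Sweeps.}
Let $y,y'\in\{0,1\}^n$ have the same sum. A \emph{sweep} on $(y,y')$ starts from $z=(y+y')/2$. While $z$ is not integral, it names two parties $a\ne b$ with $z_a=z_b=1/2$, receives a sign $\varepsilon\in\{-1,1\}$, and replaces $z$ by $z+\varepsilon(e_a-e_b)/2$. Its output is the final vector $z$.

A \emph{sweep rule} specifies which pair to name. The choice may depend on $y$, $y'$, private coins, and the earlier signs of the same sweep. Each party is named at most once. A sweep is \emph{fair} if its signs are independent and uniform, and the expected output is then $(y+y')/2$.

The following lemma says that the lotteries above reproduce themselves under fair sweeps.

\begin{lemma}\label{lem:reproduce}
Let $\mu$ be a distribution of the form~\eqref{eq:lottery} with $\beta>0$ and $\lambda\ge0$. There is a sweep rule such that a fair sweep on two independent samples from $\mu$ has output distribution $\mu$.
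\end{lemma}

For the proof, given in Appendix~\ref{app:reproduce}, we mark one party in each sample to account for the sum in~\eqref{eq:lottery}. Given the marks, the union, and the intersection, all consistent ways of splitting the remaining parties are equally likely. A random perfect matching with fair signs produces such a split.

\section{Stationary Offsets and Fair Signs}\label{sec:offsets}

A probability distribution $\nu$ on $\RR$ is \emph{balancing} if, for every $u\in\RR^2$ with $\|u\|_1\le1$, there is a measurable function $p_u\colon\RR^2\to[0,1]$ with the following property. If $Z\sim\nu^{\otimes2}$ and the sign $\varepsilon$ satisfies $\PP[\varepsilon=1\mid Z]=p_u(Z)$, then
\[
\PP[\varepsilon=1]=\tfrac12\qquad\text{and}\qquad Z+\varepsilon u\sim\nu^{\otimes2}.
\]
The main result of this section describes the possible tails of such a distribution.

\begin{theorem}\label{thm:offsets}
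Let $\omega$ be a gauge. There exist a balancing distribution $\nu$ and constants $C,c>0$ with $\nu(\{x:|x|>r\})\le Ce^{-c\,\omega(r)}$ for all $r\ge0$ if and only if
\begin{equation}\label{eq:logint}
\int_1^\infty\frac{\omega(r)}{r^2}\,dr<\infty.
\end{equation}
\end{theorem}

The positive direction follows from the next two lemmas. The first constructs a density that dominates all of its derivatives.

\begin{lemma}\label{lem:density}
If a gauge $\omega$ satisfies~\eqref{eq:logint}, there are constants $C,c>0$ and a smooth, even, positive probability density $f$ on $\RR$ such that $f(x)\le Ce^{-c\,\omega(|x|)}$ and $|f^{(j)}(x)|\le f(x)$ for all $x\in\RR$ and $j\in\NN$.
\end{lemma}

\begin{lemma}\label{lem:step}
The distribution with density $f$ from Lemma~\ref{lem:density} is balancing.
\end{lemma}

The proofs are in Appendices~\ref{app:density} and~\ref{app:step}. The idea of the second is to find a density $g$ on $\RR^2$ such that adding a fair step $\pm u/2$ to a sample from $g$ yields a sample from $\nu^{\otimes2}$. The two possible results are then both distributed as $\nu^{\otimes2}$ and differ by $\pm u$. Formally, $g$ is obtained by applying the operator $1/\cosh(\partial_u/2)$ to the product density, and the derivative bounds make it positive.

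The negative direction, proved in Appendix~\ref{app:converse}, is a parity argument. The step $\pm(1/2,-1/2)$ forces the Fourier transform of $\nu$ to vanish on an interval, and a theorem of Beurling then limits the decay of $\nu$.

From now on, $\nu$ denotes the distribution given by Lemma~\ref{lem:density} for $\omega_*$, which satisfies~\eqref{eq:logint}.

\paragraph{Driven sweeps.}
Given seat values $w$ and a vector of \emph{offsets} $U\in\RR^n$, we choose the signs of a sweep as follows. When the pair $(a,b)$ is named, set $u=(w_a/2,-w_b/2)$. Choose $\varepsilon=1$ with probability $p_u(U_a,U_b)$ and $\varepsilon=-1$ otherwise, and add $\varepsilon u$ to $(U_a,U_b)$. We say that the sweep is \emph{driven} by $U$. If its output is $z$ and the final offsets are $U'$, then
\begin{equation}\label{eq:displacement}
U'_i-U_i=w_i\Big(z_i-\frac{y_i+y'_i}{2}\Big)\qquad\text{for all }i\in[n].
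\end{equation}

\begin{lemma}\label{lem:sweep}
Fix $y$, $y'$, $w$, and the private coins of a sweep rule. If the sweep is driven by $U\sim\nu^{\otimes n}$, then it is fair and $U'\sim\nu^{\otimes n}$.
\end{lemma}

\begin{proof}
We use induction on the number of pairs, which is $\|y-y'\|_1/2$. With no pairs there is nothing to prove. Otherwise, the first pair $(a,b)$ is deterministic. Since $\nu$ is balancing, the first sign $\varepsilon$ is uniform and $(U'_a,U'_b)\sim\nu^{\otimes2}$.

The triple $(\varepsilon,U'_a,U'_b)$ is independent of the other $n-2$ offsets. Conditioned on this triple, the rest of the sweep follows a fixed rule on the other parties and is driven by a sample from $\nu^{\otimes(n-2)}$. By induction, its signs are independent and uniform, and its final offsets have distribution $\nu^{\otimes(n-2)}$. Neither distribution depends on the conditioning, which proves both claims.
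\end{proof}

The signs do depend on the offsets, and this is how past errors are corrected. The lemma says that the dependence cannot be detected from the signs of a single sweep.

\section{Exact Lotteries and Constant Expected Deviation}\label{sec:lotteries}

We now state our main result.

\begin{theorem}\label{thm:sampford}
For all $n,m\in\NN$ there is an online method such that, on every instance:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $X^t$ has distribution $\Samp(v^t)$ for every $t\in\NN$;
\item $X^t,\ldots,X^{t+m-1}$ are mutually independent for every $t\in\NN$;
\item the deviation satisfies~\eqref{eq:tail}.
\end{enumerate}
The same holds with the maximum-entropy lottery in place of Sampford's lottery.
\end{theorem}

By~(i), the method is ex-ante proportional and has in every step all the distributional properties of the one-shot lottery. The distribution in~(i) is unconditional. It cannot also hold conditionally on all earlier outcomes, since the elections would then be independent. Integrating~\eqref{eq:tail} and taking a union bound gives the following.

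\begin{corollary}\label{cor:bounds}
For $m=1$, the method of Theorem~\ref{thm:sampford} satisfies
\[
\EE\Big|\sum_{i\in S}D^t_i\Big|=O\big(\sqrt{|S|}\big)\qquad\text{for all }S\subseteq[n],\ t\in\NN.
\]
Moreover, for all $T\in\NN$ and $\delta\in(0,1)$, with probability at least $1-\delta$ we have $\max_{t\le T}\|D^t\|_\infty=O(\ell\ln^2\ell)$, where $\ell=2+\ln(nT/\delta)$.
\end{corollary}

We prove a more general statement, which we use again in Section~\ref{sec:rounding}. Suppose that in step $t$ we are given a sweep rule and a distribution $\mu^t$ with mean $v^t$ on sets of size $H^t$, both fixed by the instance. Let $\mu^t_0=\mu^t$, and let $\mu^t_{k+1}$ be the output distribution of a fair sweep on two independent samples from $\mu^t_k$. Each $\mu^t_k$ has mean $v^t$. Set
\[
L_t=\big\lceil\log_2\big(n(t+1)^2\big)\big\rceil.
\]

\begin{proposition}\label{prop:forest}
For every $m\in\NN$ there is an online method such that $a^t\sim\mu^t_{L_t}$ for all $t$, any $m$ consecutive outcomes are mutually independent, and~\eqref{eq:tail} holds.
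\end{proposition}

Theorem~\ref{thm:sampford} follows by taking $\mu^t$ to be the desired lottery and using the sweep rule of Lemma~\ref{lem:reproduce}, because then $\mu^t_k=\mu^t$ for all $k$.

\paragraph{The forest method.}
Take $m$ disjoint infinite rooted binary trees, numbered $0,\ldots,m-1$. Write $|x|$ for the depth of a node $x$, and $x0$ and $x1$ for its children. Every node has its own independent source of randomness. This source supplies initial offsets $U^0_x\sim\nu^{\otimes n}$ and all the coins used at $x$. Step $t$ uses tree number $t\bmod m$ and proceeds as follows.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Each node $x$ of depth $L_t$ draws $y^t_x\sim\mu^t$ with fresh coins.
\item In order of decreasing depth, each node $x$ with $|x|<L_t$ runs a sweep on $(y^t_{x0},y^t_{x1})$, driven by $U^{t-1}_x$ with values $w^t$. Its output is $y^t_x$, and its final offsets are $U^t_x$.
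\item The outcome $a^t$ is the output of the root. All nodes that ran no sweep keep their offsets.
\end{enumerate}
Offsets are sampled when first needed. Step $t$ takes $O(nt^2)$ samples from $\mu^t$, and $O(n^2t^2)$ samples from $\nu$ and evaluations of the functions $p_u$.

It is essential that each node has its own offsets, since this makes the two inputs of every sweep independent. We can afford it because a node at depth $k$ contributes to the outcome with coefficient $2^{-k}$. The $2^k$ nodes at that depth thus contribute variance of order $2^{-k}$ in total.

\begin{lemma}\label{lem:independence}
For every $t$, the vectors $U^t_x$ are mutually independent with distribution $\nu^{\otimes n}$. Moreover, $y^t_x\sim\mu^t_{L_t-|x|}$ for each node $x$ used in step $t$.
\end{lemma}

\begin{lemma}\label{lem:sums}
There are absolute constants $C,c>0$ with the following property. If $Z_1,\ldots,Z_N$ are independent with distribution $\nu$ and $\sum_j\alpha_j^2\le1$, then $\PP[\,|\sum_j\alpha_jZ_j|>r\,]\le Ce^{-c\,\omega_*(r)}$ for all $r\ge1$.
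\end{lemma}

The first lemma follows from Lemma~\ref{lem:sweep} by conditioning on the descendants of a node, and the second is a truncation argument. They are proved in Appendices~\ref{app:independence} and~\ref{app:sums}.

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
Lemma~\ref{lem:independence} gives $a^t\sim\mu^t_{L_t}$. Any $m$ consecutive steps use different trees, so their outcomes are independent. It remains to prove~\eqref{eq:tail}.

Comparing the averages of consecutive levels of the tree used in step $k$ gives
\[
a^k=2^{-L_k}\sum_{|x|=L_k}y^k_x+\sum_{|x|<L_k}2^{-|x|}\Big(y^k_x-\frac{y^k_{x0}+y^k_{x1}}{2}\Big).
\]
Subtract $v^k$, multiply coordinatewise by $w^k$, and sum over $k\le t$. By~\eqref{eq:displacement}, the contributions of each node telescope. Since $L_k$ is nondecreasing, we obtain
\begin{equation}\label{eq:identity}
D^t=\sum_{|x|<L_t}2^{-|x|}U^t_x-\sum_{|x|<L_t}2^{-|x|}U^0_x+R^t.
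\end{equation}
Here the two sums range over all $m$ trees, and
\[
R^t_i=\sum_{k=1}^t2^{-L_k}\sum_{|x|=L_k}w^k_i\,(y^k_{x,i}-v^k_i),
\]
with the inner sum over the tree used in step $k$.

Fix $\theta$ with $\|\theta\|_2\le1$, and let $r\ge1$. By Lemma~\ref{lem:independence}, the inner product of $\theta$ with either sum in~\eqref{eq:identity} is a linear combination of independent samples from $\nu$. Its squared coefficients add up to at most $m\sum_{j\ge0}2^j4^{-j}=2m$. By Lemma~\ref{lem:sums}, it exceeds $r\sqrt{2m}$ in absolute value with probability at most $Ce^{-c\,\omega_*(r)}$.

The variable $\langle\theta,R^t\rangle$ is a sum of independent centered terms. Step $k$ contributes $2^{L_k}$ of them, each confined to an interval of length at most $2^{-L_k}\|\theta\|_1\le2^{-L_k}\sqrt n$. The squared lengths add up to at most $\sum_k n2^{-L_k}\le\sum_{k\ge1}(k+1)^{-2}<1$. Hoeffding's inequality gives $\PP[\,|\langle\theta,R^t\rangle|>r\,]\le2e^{-2r^2}$.

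Since $2\sqrt{2m}+1\le4\sqrt m$, we conclude that
\[
\PP\big[\,|\langle\theta,D^t\rangle|>4r\sqrt m\,\big]\le2Ce^{-c\,\omega_*(r)}+2e^{-2r^2}\qquad\text{for all }r\ge1.
\]
Now~\eqref{eq:tail} follows after adjusting the constants, because $\omega_*(r)\le r^2$ for $r\ge1$ and $\omega_*(r/4)\ge\omega_*(r)/4$.
\end{proof}

We close the section with two limits on improvements.

\paragraph{Independent windows.}
The factor $\sqrt m$ is optimal. Let two parties have votes $(1/2,1/2)$ and unit values in each of the first $m$ steps. If these elections are independent and ex-ante proportional, then $D^m_1$ is half a sum of $m$ fair signs. Hence $\EE|D^m_1|=\Omega(\sqrt m)$.

\paragraph{Lighter tails.}
Theorem~\ref{thm:offsets} shows that no choice of $\nu$ gives the offsets exponential tails, or even tails $e^{-\Omega(r/\ln r)}$. This limits our technique, but not necessarily the problem. The lower bound $\Omega((\log T)^{1/3})$ on the maximum deviation applies to every method, and we do not match it.

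\section{Consequences in Online Dependent Rounding}\label{sec:rounding}

Allocations often face side constraints. For instance, the parties may be organized into nested groups, each of which must receive its current entitlement rounded up or down. The feasible sets are then the bases of a matroid. We allow any matroid. In step $t$, the instance reveals a matroid $M^t$ on $[n]$, a point $v^t\in[0,1]^n$ of its base polytope, and values $w^t\in[-1,1]^n$.

\begin{theorem}\label{thm:matroid}
For all $n,m\in\NN$ there is an online method such that, on every instance, each $X^t$ is a base of $M^t$ with $\EE[a^t]=v^t$, any $m$ consecutive outcomes are mutually independent, and~\eqref{eq:tail} holds. For $m=1$, the bounds of Corollary~\ref{cor:bounds} hold as well.
\end{theorem}

\begin{proof}
Let $\mu^t$ be any distribution on the bases of $M^t$ with mean $v^t$. We use the merging step of swap rounding~\cite{CVZ10} as the sweep rule. It maintains two bases $B,B'$ whose average is the current vector $z$.

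If $B\ne B'$, take $a\in B\setminus B'$. By the symmetric exchange property~\cite{Bru69}, there is $b\in B'\setminus B$ such that $B-a+b$ and $B'-b+a$ are both bases. Name the pair $(a,b)$. If $\varepsilon=1$, replace $B'$ by $B'-b+a$, and otherwise replace $B$ by $B-a+b$. In either case the average changes by $\varepsilon(e_a-e_b)/2$.

The sweep ends with $B=B'$, so its output is a base. Hence every $\mu^t_k$ is supported on bases. The theorem follows from Proposition~\ref{prop:forest}, whose proof did not use $v^t_i<1$.
\end{proof}

In this sweep, the next pair depends on the signs already chosen. This is the adaptivity mentioned in the introduction, and Lemma~\ref{lem:sweep} allows it.

\paragraph{Multi-stage covering.}
Consider the covering problem of~\cite[Section~5]{CCGV25}, on a $d$-uniform hypergraph with $n$ resources. A fractional solution $y^\star(u,i,t)$, indexed by vertices, resources, and stages, is revealed stage by stage. It exactly fills an integer capacity at every vertex in every stage. Each covering constraint bounds from below the amount of one resource accumulated on one hyperedge up to some stage.

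Take the pairs $(u,i)$ as parties and the fractional parts of $y^\star$ as votes. The capacities define a partition matroid. If $y^\star$ is fixed in advance, Theorem~\ref{thm:matroid} rounds it online so that all capacities are met and every linear cost is preserved in expectation. Each covering constraint is violated by $O(\sqrt d)$ in expectation, for any number of resources. The deterministic guarantee in~\cite{CCGV25} is $d(n-1)/2$. Our conclusion remains true when the variables rounded up in each stage must form a base of any matroid whose base polytope contains the fractional parts.

\paragraph{Two matroids.}
Theorem~\ref{thm:matroid} does not extend to common bases of two matroids. Let $n=2k$, where $k\ge2$ is a power of two, and let $h^1,\ldots,h^k\in\{-1,1\}^k$ be the rows of a Hadamard matrix. Let $Y^t$ contain party $2j-1$ if $h^t_j=1$, and party $2j$ otherwise.

In step $t\le k$, arrange the parties as the edges of a cycle that alternates between $Y^t$ and its complement. Give every party the vote $1/2$ and the value $1$, and require the outcome to be a perfect matching of the cycle. This is an intersection of two partition matroids, and its only solutions are $Y^t$ and its complement. The vectors $a^t-v^t$ are therefore pairwise orthogonal with squared norm $n/4$, whatever the method does. Hence $\|D^k\|_2^2=n^2/8$, and some party has $\EE[(D^k_i)^2]\ge n/8$.

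\section{Concluding Remarks}

Against an oblivious adversary, constant expected deviation does not require giving up any distributional property of Sampford's lottery in a single election. Nor does it require giving up any matroid constraint. Both facts follow from the existence of offsets that correct past errors and remain exactly independent.

Two questions stay open. The first is the order of the maximum deviation over $T$ steps in Theorems~\ref{thm:sampford} and~\ref{thm:matroid}. For $n$ polynomial in $T$, it lies between $(\log T)^{1/3}$ and $\log T\,(\log\log T)^2$. By Theorem~\ref{thm:offsets}, a different choice of $\nu$ cannot close this gap. The second is which other lotteries can be run online with constant expected deviation. Proposition~\ref{prop:forest} covers every lottery that reproduces itself under fair sweeps. We do not know whether the conclusion holds for all strongly Rayleigh distributions, or even for uniform spanning trees.

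\appendix
\section*{Appendix}

\section{Proofs Deferred from Section~\ref{sec:prelims}}

\subsection{Proof of Lemma~\ref{lem:reproduce}}\label{app:reproduce}

Given sets $S$ and $S'$, the rule independently draws \emph{marks} $i\in S$ and $i'\in S'$, with probabilities proportional to $\beta_i$ and $\beta_{i'}$. Let $I=S\cap S'$ and $\Delta=S\triangle S'$. If both marks lie in $\Delta$, they are distinct, and the rule draws a uniformly random perfect matching of $\Delta$ that contains $\{i,i'\}$. Otherwise it draws a uniformly random perfect matching of $\Delta$. It then names the pairs of the matching one at a time. A fair sweep outputs $I\cup R$, where $R$ contains one uniformly random element of each pair, chosen independently.

Let $S,S'$ be independent samples from $\mu$. The probability of a configuration $(S,i,S',i')$ is proportional to
\[
\beta_i\beta_{i'}\prod_{j\in I}\lambda_j^2\prod_{j\in\Delta}\lambda_j.
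\]
Condition on $I$, $\Delta$, and the unordered multiset $\{i,i'\}$. All consistent configurations are then equally likely.

Let $\calR$ be the family of subsets of $\Delta$ of size $|\Delta|/2$. If both marks lie in $\Delta$, keep in $\calR$ only the subsets that contain exactly one mark. We always have $S\setminus I\in\calR$. Each member of $\calR$ arises from the same number of consistent configurations. This number is two if the marks are distinct elements of $I$. It is one otherwise, because a mark in $\Delta$ must belong to the sample containing it, and equal marks can be assigned in only one way. Hence $S\setminus I$ is conditionally uniform on $\calR$.

The set $R$ also belongs to $\calR$. Its conditional distribution is invariant under all permutations of $\Delta$ or, if both marks lie in $\Delta$, under those preserving $\{i,i'\}$. In each case the group acts transitively on $\calR$, so $R$ is conditionally uniform on $\calR$. Thus $I\cup R$ and $S$ have the same distribution.\qed

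\section{Proofs Deferred from Section~\ref{sec:offsets}}

\subsection{Proof of Lemma~\ref{lem:density}}\label{app:density}

We start from Ingham's product~\cite{Ing34}. For $k\ge0$, let $b_k=e\,2^{-k}$ and $n_k=\lceil\omega(2^{k+1})\rceil$. Since $\omega$ is nondecreasing, \eqref{eq:logint} implies that $\sigma=2\sum_kn_kb_k$ is finite. In particular $\sum_kn_kb_k^2<\infty$, so
\[
\varphi(z)=\prod_{k\ge0}\Big(\frac{\sin b_kz}{b_kz}\Big)^{2n_k}
\]
converges locally uniformly to an entire function. It is even, it is nonnegative on $\RR$, and $\varphi(0)=1$.

For complex $z$ we have $|(\sin z)/z|\le e^{|\mathrm{Im}\,z|}\min\{1,1/|z|\}$. If $2^k\le|x|<2^{k+1}$, then $b_k|x+\mathrm{i}y|\ge e$. The $k$th factor therefore supplies a term $e^{-2n_k}\le e^{-2\omega(|x|)}$. With $C_0=e^{2\omega(1)}$ to cover $|x|<1$, this yields
\[
|\varphi(x+\mathrm{i}y)|\le C_0\,e^{\sigma|y|-2\omega(|x|)}\qquad\text{for all }x,y\in\RR.
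\]
For $j\ge1$, apply Cauchy's estimate on the circle of radius $j$ around $x$. We use $j!\le j^j$, the subadditivity of $\omega$, and $\omega(j)\le j\,\omega(1)$. With $\rho=e^{\sigma+2\omega(1)}$, we obtain
\[
|\varphi^{(j)}(x)|\le C_0\,\rho^j e^{-2\omega(|x|)},
\]
and this also holds for $j=0$.

Let $h(x)=e^{-\omega(|x|)}$, which is integrable, and let $f_0=h*\varphi$. Monotonicity and subadditivity give
\[
h(x)h(s)\le h(x-s)\le h(x)/h(s).
\]
Consequently, for all $j\ge0$,
\[
f_0(x)\ge h(x)\int\varphi h,\qquad |f_0^{(j)}(x)|=|(h*\varphi^{(j)})(x)|\le C_0\,\rho^j\,h(x)\int h.
\]
Since $\int\varphi h>0$, there is $K\ge1$ with $|f_0^{(j)}|\le K^jf_0$ for all $j\ge1$.

Let $f$ be the probability density proportional to $f_0(x/K)$. It is smooth, even, and positive, and $|f^{(j)}|\le f$. Finally, $f(x)=O(e^{-\omega(|x|/K)})=O(e^{-\omega(|x|)/K})$.\qed

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

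Let $F(z)=f(z_1)f(z_2)$, fix $u$ with $\|u\|_1\le1$, and let $\partial=u_1\partial_1+u_2\partial_2$. The binomial theorem gives
\begin{equation}\label{eq:derivatives}
|\partial^jF|\le(|u_1|+|u_2|)^jF\le F\qquad\text{for all }j\ge0.
\end{equation}
Write $1/\cosh s=\sum_j\gamma_js^j$ and $\cosh s=\sum_l\kappa_ls^l$. The odd coefficients $\gamma_j$ vanish and the even ones alternate in sign. Thus $\gamma_0=1$ and $\sum_j|\gamma_j|2^{-j}=1/\cos(1/2)<3/2$. Define
\[
g=\sum_{j\ge0}\gamma_j\,2^{-j}\,\partial^jF.
\]
By~\eqref{eq:derivatives}, the series converges absolutely and $|g-F|\le F/2$. In particular, $g$ is positive and integrable.

All derivatives of $s\mapsto\partial^jF(z+su)$ are bounded by $\sup F$, so this function equals its Taylor series. Hence
\begin{equation}\label{eq:deconvolution}
\frac{g(z+u/2)+g(z-u/2)}{2}=\sum_{j,l\ge0}\gamma_j\kappa_l\,2^{-(j+l)}\,\partial^{j+l}F(z)=F(z).
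\end{equation}
The last step collects terms with the same value of $j+l$. This is allowed because the double series converges absolutely by~\eqref{eq:derivatives}. Integrating~\eqref{eq:deconvolution} gives $\int g=1$.

Set $p_u(z)=g(z+u/2)/(2F(z))$, which lies in $[0,1]$ by~\eqref{eq:deconvolution}. The pair $(Z,\varepsilon)$ has joint density $\frac12g(z+\varepsilon u/2)$, so $\varepsilon$ is uniform. The pair $(Z+\varepsilon u,\varepsilon)$ has joint density $\frac12g(z-\varepsilon u/2)$. Summing over $\varepsilon$ and using~\eqref{eq:deconvolution} again shows that $Z+\varepsilon u$ has density $F$.\qed

\subsection{Proof of Theorem~\ref{thm:offsets}}\label{app:converse}

If~\eqref{eq:logint} holds, Lemmas~\ref{lem:density} and~\ref{lem:step} give a balancing distribution. Its mass outside $[-r,r]$ is at most $Ce^{-c\,\omega(r)/2}\int e^{-c\,\omega(|x|)/2}\,dx$, and the integral is finite.

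For the converse we use Beurling's gap theorem~\cite[Section~VII.A]{Koo88}. It states that a finite complex measure $\eta$ on $\RR$ is zero if its Fourier transform vanishes on an interval of positive length and
\[
\int_0^\infty\frac{\ln|\eta|([r,\infty))}{1+r^2}\,dr=-\infty.
\]

Let $\nu$ be balancing, with characteristic function $\hat\nu$. Take $u=(1/2,-1/2)$ and $Z'=Z+\varepsilon u$. Then $Z'_1+Z'_2=Z_1+Z_2$ and $e^{2\pi\mathrm{i}Z'_1}=-e^{2\pi\mathrm{i}Z_1}$. Since $Z$ and $Z'$ have the same distribution, for every $s\in\RR$,
\[
\hat\nu(2\pi+s)\,\hat\nu(s)=\EE\big[e^{2\pi\mathrm{i}Z'_1+\mathrm{i}s(Z'_1+Z'_2)}\big]=-\hat\nu(2\pi+s)\,\hat\nu(s).
\]
As $\hat\nu$ is nonzero near $0$, it vanishes on an interval around $2\pi$. If $\nu$ had tails $Ce^{-c\,\omega(r)}$ for a gauge violating~\eqref{eq:logint}, Beurling's theorem would give $\nu=0$, a contradiction.\qed

\section{Proofs Deferred from Section~\ref{sec:lotteries}}

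\subsection{Proof of Lemma~\ref{lem:independence}}\label{app:independence}

Fix a node $x$. Let $\calG_x$ be the $\sigma$-algebra generated by the sources of its proper descendants. Let $\calH_x$ be generated by the sources of all nodes other than $x$ and its descendants. Because the instance is deterministic, everything computed at $x$ is a function of $\calG_x$ and the source of $x$. All inputs that $x$ ever receives from its children are $\calG_x$-measurable.

We claim that, conditioned on $\calG_x$, the vector $U^t_x$ has distribution $\nu^{\otimes n}$ for every $t$. This holds for $t=0$, and it persists in steps where $x$ runs no sweep. If $x$ runs a sweep in step $t$, condition also on the private coins of the sweep rule in that step. These are independent of $\calG_x$ and $U^{t-1}_x$. Lemma~\ref{lem:sweep} then shows that $U^t_x\sim\nu^{\otimes n}$, which proves the claim. It also shows that the sweep is fair conditionally on its inputs and these coins.

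By the claim, $U^t_x$ is independent of $\calG_x$. Since $\calH_x$ is independent of $\calG_x$ and the source of $x$ together, $U^t_x$ is independent of the $\sigma$-algebra generated by $\calG_x$ and $\calH_x$. That $\sigma$-algebra determines $U^t_{x'}$ for every $x'\ne x$ with $|x'|\ge|x|$. Listing any finite set of nodes in order of nonincreasing depth now shows that their offsets are mutually independent.

Finally, $y^t_x\sim\mu^t_0$ at depth $L_t$. At a node $x$ of smaller depth, the inputs $y^t_{x0}$ and $y^t_{x1}$ depend on disjoint sets of sources and are therefore independent. By induction, each has distribution $\mu^t_{L_t-|x|-1}$. The sweep is conditionally fair, so $y^t_x\sim\mu^t_{L_t-|x|}$.\qed

\subsection{Proof of Lemma~\ref{lem:sums}}\label{app:sums}

By Lemma~\ref{lem:density}, there is $c>0$ such that $\omega=c\,\omega_*$ satisfies
\[
Q:=\EE\big[Z_1^2e^{\omega(|Z_1|)}\big]<\infty.
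\]
Fix $r\ge1$ and put $\tau=\omega(r)/r\le\omega(1)$. Let $Y_j=\alpha_jZ_j$ if $|\alpha_jZ_j|\le r$, and $Y_j=0$ otherwise. Each $Y_j$ is symmetric.

Since $\omega(s)/s$ is nonincreasing and $|\alpha_j|\le1$, we have $\tau|Y_j|\le\omega(|Y_j|)\le\omega(|Z_j|)$. The inequality $e^s\le1+s+s^2e^{|s|}/2$ then gives $\EE[e^{\tau Y_j}]\le1+\tau^2\alpha_j^2Q/2$. By independence and Markov's inequality,
\[
\PP\Big[\,\Big|\sum_jY_j\Big|>r\Big]\le2e^{\omega(1)^2Q/2}\,e^{-\omega(r)}.
\]
If $|\alpha_jZ_j|>r$, then $\alpha_j^2Z_j^2e^{\omega(|Z_j|)}\ge e^{\omega(r)}$. This event therefore has probability at most $\alpha_j^2Qe^{-\omega(r)}$. Summing over $j$ and adding the previous bound proves the lemma.\qed

\end{document}
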